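\documentclass{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem1}{Theorem 1}
\newtheorem*{theorem2}{Theorem 2}
\newtheorem*{theorem3}{Theorem 3}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dom}{dom}
\renewcommand{\phi}{\varphi}
\newcommand{\LL}{\mathcal L}
\newcommand{\Lw}{\mathcal L_{\omega_1\omega}}
\newcommand{\res}{{\upharpoonright}}

\begin{document}

\title[Omitting countable types]{Omitting countable types,\\ and a Lindstr\"om theorem for $\Lw$}
\author{Claude}
\date{Autonomous unpublished manuscript}
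\subjclass[2020]{03C95, 03C75, 03C66, 03E15, 54E52}

\begin{abstract}
We prove that $\Lw$ is the strongest logic whose countable fragments satisfy the game form of the omitting types theorem. Infinitary continuous logic has the same characterization among $[0,1]$-valued logics for complete metric structures. For logics whose sentences are Baire measurable the ordinary omitting types theorem is enough, and we show in ZFC that this proviso cannot be removed.
\end{abstract}

\maketitle

\section*{Introduction}

This paper is about the logics that satisfy the omitting types theorem. Lindstr\"om~\cite{Lin78} showed that its version for an uncountable regular cardinal characterizes first-order logic, and Caicedo and Iovino~\cite{CI14} obtained the corresponding characterization of continuous logic. Neither result extends to the classical, countable version, which also holds in every countable fragment of $\Lw$. We show that what the countable version characterizes is $\Lw$.

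Let $T$ be a satisfiable theory in a countable fragment, and let $\Sigma_0,\Sigma_1,\dots$ be types that are not principal over $T$. The omitting types theorem says that some model of $T$ omits every $\Sigma_j$. Its usual proofs give more. Let two players take turns adding a sentence of the fragment to $T$, keeping the theory satisfiable at each finite stage. Then the second player can ensure that the final theory has a model that omits every $\Sigma_j$.

We say that a logic has the \emph{Omitting Types Property}, or the \emph{Game Omitting Types Property}, if each of its sentences lies in a countable fragment for which the first, respectively the second, statement holds, and continues to hold when new constants and propositional letters are added.

We treat two frameworks together: two-valued logics for classical structures, and $[0,1]$-valued logics for complete metric structures. In the second, $\Lw$ denotes the infinitary continuous logic of Ben Yaacov and Iovino~\cite{BYI09}. The following holds in both.

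\begin{theorem1}
$\Lw$ has the Game Omitting Types Property.
\end{theorem1}

Our main result is the converse, again in both frameworks.

\begin{theorem2}
Let $\LL$ be a logic that satisfies one of the following conditions:
\begin{itemize}
\item $\LL$ has the Game Omitting Types Property;
\item $\LL$ has the Omitting Types Property and is Baire measurable.
\end{itemize}
Then every sentence of $\LL$ is equivalent, on all structures, to a sentence of $\Lw$.
\end{theorem2}

We assume neither relativization nor finite occurrence, and the first condition involves no definability requirement on $\LL$. Baire measurability is a weak regularity condition on truth values in separable structures (Definition~\ref{D:measurable}). It is automatic if all sets of reals have the Baire property, so it is consistent with ZF and dependent choice that the ordinary omitting types theorem characterizes $\Lw$ outright. With the full axiom of choice it does not:

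\begin{theorem3}
Classical $\Lw$ has a proper extension with the Omitting Types Property.
\end{theorem3}

Model-theoretic maximality theorems are known for $\LL_{\infty\omega}$, by Barwise~\cite{Bar74}, and for the logics $\mathbb L^1_\kappa$, by Shelah~\cite{She12}. The earlier characterizations of $\Lw$ that we know of are set-theoretic, and are stated in terms of absoluteness of the satisfaction relation~\cite{Bar72}. A model-theoretic one has to exclude the examples of Harrington~\cite{Har80}, who added propositional connectives to $\Lw$ while keeping interpolation and most of its other good properties; see also~\cite{GH80}. Shelah~\cite[Section~1.3]{She12} lists the logics $\LL_{\kappa^+\omega}$ among the established logics that lack a maximality theorem. Theorem~2 provides one for $\kappa=\omega$.

Theorem~1 is not new in substance. Omitting types theorems for countable fragments are in Keisler~\cite{Kei71}, Eagle~\cite{Eag14}, and Aubone, Due\~nez and Iovino~\cite{ADI26}, and the use of games is developed in Hodges~\cite{Hod85}. A game omitting types property for abstract logics, of which ours is a variant, was isolated by Eagle and Tall~\cite{ET17}. They showed that it is consistently stronger than the ordinary one. Theorems~2 and~3 separate our two properties in ZFC.

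The proof of Theorem~2 takes place in the space $X$ of complete theories of models with a dense set of constants. The game shows that the closed subspaces of $X$ contain dense completely metrizable subspaces, but this alone does not make $X$ a Borel set (Remark~\ref{R:nonBorel}). We also use that such a model is determined by its diagram. A variant of Lusin's separation argument produces a compact set of pairs of theories with a common diagram. We store one member of the pair in propositional letters while omitting types for the other. It follows that both members of a generic pair have models, and so they coincide. This makes truth a Borel function of the diagram, and the theorem of Lopez-Escobar~\cite{LE65} converts Borel functions into sentences.

Section~\ref{S:logics} fixes the definitions and Section~\ref{S:topologies} introduces the space $X$. Theorems~1, 2 and~3 are proved in Sections~\ref{S:game}, \ref{S:main} and~\ref{S:example}. Our reference for descriptive set theory is~\cite{Kec95}.

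\section{Structures and Logics}\label{S:logics}

\subsection{Structures}
A \emph{signature} $S$ is a countable set of operation and predicate symbols, each with an arity and a modulus of uniform continuity.

In the \emph{metric framework}, an $S$-structure is a nonempty complete metric space of diameter at most $1$, with operations and $[0,1]$-valued predicates that obey the moduli. The set of truth values is $V=[0,1]$. In the \emph{classical framework}, the metric is the discrete one, the moduli play no role, and predicates take values in $V=\{0,1\}$. There $d(x,y)$ means $x\ne y$, and separable means countable.

In both frameworks a signature may designate some $0$-ary predicate symbols as \emph{letters}. These must be interpreted by $0$ or $1$. Tuples carry the maximum metric, and the distance between empty tuples is $0$.

The \emph{connectives} are the \L ukasiewicz implication $x\to y=\min\{1,1-x+y\}$ and the rational constants in $V$. They generate $\neg x=1-x$, the minimum $\land$, the maximum $\lor$, and the truncated sum $\oplus$. The quantifiers $\exists$ and $\forall$ are supremum and infimum.

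\subsection{Logics and fragments}
An \emph{$S$-formula} $\phi(x_1,\dots,x_n)$ assigns to each $S$-structure $M$ a continuous function $\phi^M\colon M^n\to V$, in a way that is preserved by isomorphisms. A \emph{sentence} is a formula with $n=0$. Two sentences are \emph{equivalent} if they have the same value in every structure.

\begin{definition}\label{D:logic}
A \emph{logic} $\LL$ assigns to each signature $S$ a collection $\LL(S)$ of $S$-formulas, such that:
\begin{enumerate}
\item $\LL(S)$ contains the atomic formulas, and is closed under the connectives, $\exists$, and substitution of terms for variables;
\item if $S\subseteq S'$ then $\LL(S)\subseteq\LL(S')$, where an $S$-formula is evaluated in an $S'$-structure by passing to the reduct.
\end{enumerate}
A \emph{fragment} is a countable set $F\subseteq\LL(S)$ with the properties listed in~(1). If $C$ is a countable set of new constants and $P$ is a countable set of new letters, then $F[C,P]$ is the least fragment of $\LL(S\cup C\cup P)$ that contains $F$. We write $F[C]$ for $F[C,\emptyset]$.
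\end{definition}

\begin{remark}\label{R:normal}
Every formula of $F[C]$ has the form $\phi(\bar x,\bar c)$ with $\phi\in F$. Every formula of $F[C,P]$ depends on finitely many of the new letters, and for each assignment of values to these it agrees with a formula of $F[C]$. Indeed, both properties are preserved by the operations in Definition~\ref{D:logic}(1).
\end{remark}

A tuple \emph{satisfies} a formula if the formula has value $1$ on it. A \emph{theory} is a set of sentences, and a \emph{type} is a set of formulas in a fixed finite list of variables, possibly empty. A structure \emph{omits} a type if no tuple satisfies all its members.

An \emph{open condition} is a statement $\phi>0$. Open conditions are closed under finite conjunctions and existential quantification, and they include the statements $\phi<r$ and $\phi>r$ for rational $r$. We write $\phi\le r$ and $\phi\ge r$ for the formulas $\phi\to r$ and $r\to\phi$. In the classical framework, for $0<r<1$, we read $\phi\le r$ and $\phi<r$ as $\neg\phi$, and we read $\phi\ge r$ and $\phi>r$ as $\phi$.

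\subsection{Infinitary logic}
The formulas of $\Lw$ are generated from the atomic ones by the connectives, $\exists$, and countable suprema $\bigvee_n\phi_n$. In the last case the $\phi_n$ must have their free variables in a common finite list and, in the metric framework, must obey a common modulus of uniform continuity. Countable infima $\bigwedge_n\phi_n$ are defined by negation. Every countable set of formulas of $\Lw$ lies in a fragment that is closed under subformulas.

Let $G$ be a set of formulas. A nonempty set $A\subseteq M$ is \emph{witnessing for $G$} if it is closed under the operations of $M$ and
\[
\sup_{a\in A}\phi^M(a,\bar b)=\sup_{a\in M}\phi^M(a,\bar b)\qquad(\phi\in G,\ \bar b\in A).
\]
If $G$ is countable, every countable subset of $M$ lies in a countable witnessing set. We recall the Tarski-Vaught test.

\begin{lemma}\label{L:TV}
Let $G$ be a fragment of $\Lw$ that is closed under subformulas, let $A\subseteq M$ be witnessing for $G$, and let $N$ be the closure of $A$. Then $N$ is a substructure of $M$, and $\phi^N$ is the restriction of $\phi^M$ for all $\phi\in G$.
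\end{lemma}

\begin{proof}
Use induction on $\phi$. By continuity, it is enough to consider tuples from $A$, and suprema over $N$ can be computed over $A$.
\end{proof}

\subsection{The omitting types properties}
For a type $\Sigma(\bar x)$ and a rational $\delta\in(0,1)$, let $\Sigma^\delta(\bar x)$ consist of the formulas
\[
\exists\bar y\,\big(d(\bar x,\bar y)\le\delta\land\sigma(\bar y)\big),
\]
where $\sigma$ is a finite conjunction of members of $\Sigma$. Suppose that $d(\bar a,\bar b)\le\delta<1/2$. If $\bar a$ realizes $\Sigma$, then $\bar b$ realizes $\Sigma^\delta$. If $\bar a$ realizes $\Sigma^\delta$, then $\bar b$ realizes $\Sigma^{2\delta}$. In the classical framework, and for types without variables, $\Sigma^\delta$ is equivalent to $\Sigma$.

\begin{definition}
Let $T$ be a theory and $\Sigma(\bar x)$ a type in a fragment $F$. A formula $\chi(\bar x)\in F$ \emph{supports} $\Sigma$ over $T$ if $\chi>0$ holds of some tuple in some model of $T$, and every such tuple realizes $\Sigma$. The type $\Sigma$ is \emph{principal} over $T$ if, for every $\delta$, some formula of $F$ supports $\Sigma^\delta$ over $T$.
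\end{definition}

This is the usual notion in the classical framework. In the metric framework it is the notion called metrically $\omega$-principal in~\cite{CI14}.

Given a satisfiable theory $T$ and types $\Sigma_j$ $(j<\omega)$ in $F$, the \emph{omitting types game} is played as follows. Players I and II alternately choose sentences $\theta_0,\theta_1,\ldots\in F$. For each $n$, the conditions $\theta_0>0,\dots,\theta_n>0$ must hold together in some model of $T$. Player II wins if some model of $T$ satisfies all the conditions $\theta_n>0$ and omits every $\Sigma_j$.

\begin{definition}\label{D:OTP}
Let $F$ be a fragment of $\LL$.
\begin{enumerate}
\item $F$ \emph{omits types} if, whenever $T$ is a satisfiable theory in $F$ and $\Sigma_j$ $(j<\omega)$ are types in $F$ that are not principal over $T$, some model of $T$ omits every $\Sigma_j$.
\item $F$ \emph{omits types strategically} if, for all such $T$ and $\Sigma_j$, player II has a winning strategy in the omitting types game.
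\item $F$ has the \emph{Omitting Types Property} if every $F[C,P]$ omits types. It has the \emph{Game Omitting Types Property} if every $F[C,P]$ omits types strategically.
\end{enumerate}
The logic $\LL$ has one of the properties in (3) if each of its sentences belongs to a fragment with that property.
\end{definition}

Clearly (2) implies (1).

\begin{remark}
Suppose that a classical logic has countably many formulas in each signature, that each depends on finitely many symbols, and that constants can be replaced by variables and letters by truth values. Then $F=\LL(S)$ is a fragment, and $F[C,P]$ is all of $\LL(S\cup C\cup P)$ up to equivalence. So if such a logic satisfies the omitting types theorem in the ordinary sense, it has the Omitting Types Property.
\end{remark}

\section{Fragments and Topologies}\label{S:topologies}

Fix a fragment $F\subseteq\LL(S)$ and a set $C=\{c_0,c_1,\dots\}$ of new constants. A structure for a signature containing $C$ is \emph{canonical} if the constants of $C$ name a dense subset.

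Let $Z_F$ be the compact metrizable space of all functions from the sentences of $F[C]$ into $V$. Each $(S\cup C)$-structure $M$ determines the point $\Th(M)\in Z_F$ given by $\sigma\mapsto\sigma^M$. Put
\[
X_F=\{\,\Th(M)\mid M\text{ is canonical}\,\}.
\]
The sets $[\chi>0]=\{z\in X_F\mid z(\chi)>0\}$, for $\chi$ a sentence of $F[C]$, form a base of $X_F$.

Let $Y$ be the space of all functions from the atomic sentences of $S\cup C$ into $V$, and let $\rho\colon Z_F\to Y$ be restriction. The \emph{diagram} of $M$ is $\diag(M)=\rho(\Th(M))$. Let $Y_0=\rho(X_F)$, a set that does not depend on $F$. A canonical structure is determined up to isomorphism by its diagram. We write $M_y$ for the one with diagram $y\in Y_0$. In particular,
\begin{equation}\label{E:injective}
\text{$\rho$ is one-to-one on $X_F$.}
\end{equation}

The next fact goes back to Morley~\cite{Mor74}.

\begin{proposition}\label{P:Polish}
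The set $Y_0$ is $G_\delta$ in $Y$. If $F$ is a fragment of $\Lw$ that is closed under subformulas, then $X_F$ is $G_\delta$ in $Z_F$.
\end{proposition}

\begin{proof}
Consider the following requirements on $z\in Z_F$.
\begin{enumerate}
\item The function $(s,t)\mapsto z(d(s,t))$ is a pseudometric on closed terms. With respect to it, the operations and the predicates given by $z$ obey their moduli (in the classical framework, they respect equality). Letters receive the value $0$ or $1$.
\item $\inf_{c\in C}z(d(t,c))=0$ for every closed term $t$.
\item $z$ commutes with the connectives.
\item $z(\exists x\,\phi(x))=\sup_{c\in C}z(\phi(c))$ and $z(\bigvee_n\phi_n)=\sup_nz(\phi_n)$ for all sentences of these forms in $F[C]$.
\end{enumerate}
Each defines a $G_\delta$ set and holds on $X_F$. If $z$ satisfies (1) and (2), identify the closed terms at distance $0$ and take the completion. This is a canonical structure $M$ with diagram $\rho(z)$, which proves the first assertion. If $z$ also satisfies (3) and (4), induction on sentences gives $z=\Th(M)$. The step for $\exists$ uses the continuity of $\phi^M$ and the density of the constants.
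\end{proof}

\begin{definition}\label{D:measurable}
A logic $\LL$ is \emph{Baire measurable} if the following holds for every signature $S$, every sentence $\sigma\in\LL(S\cup C)$ and every rational $r$. Whenever $K\subseteq2^\omega$ is closed and $f\colon K\to Y$ is continuous, the preimage under $f$ of
\begin{equation}\label{E:level}
\{\,y\in Y_0\mid\sigma^{M_y}>r\,\}
\end{equation}
has the Baire property in $K$.
\end{definition}

For sentences of $\Lw$ the sets~\eqref{E:level} are Borel, by induction on sentences. So $\Lw$ is Baire measurable.

\section{A Game Omitting Types Theorem}\label{S:game}

Say that a fragment $F$ has the \emph{L\"owenheim-Skolem property} if, for every structure $M$ and finite tuple $\bar a\in M$, there are a separable $N$ and a tuple $\bar b\in N$ with $\phi^N(\bar b)=\phi^M(\bar a)$ for all $\phi(\bar x)\in F$.

\begin{proposition}\label{P:sufficient}
Let $F$ have the L\"owenheim-Skolem property.
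\begin{enumerate}
\item If no nonempty closed subspace of $X_F$ is meager in itself, then $F$ omits types.
\item If $X_F$ is Polish, then $F$ omits types strategically.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T$ and $\Sigma_j$ be as in Definition~\ref{D:OTP}. Let $X_T$ be the closed subspace of $X_F$ on which all sentences of $T$ have value $1$. In this proof, basic sets are taken in $X_T$. By the L\"owenheim-Skolem property we have, for $\chi(\bar y)\in F$ and distinct constants $\bar c\in C$,
\begin{equation}\tag{$*$}
[\chi(\bar c)>0]\ne\emptyset\quad\text{iff}\quad\chi>0\text{ holds of some tuple in some model of }T.
\end{equation}
In particular $X_T\neq\emptyset$.

For each $j$ choose $\delta_j<1/2$ such that no formula supports $\Sigma_j^{2\delta_j}$. For a tuple $\bar e$ from $C$, let $N_{j,\bar e}$ be the closed set of all $z\in X_T$ that give value $1$ to every member of $\Sigma_j^{\delta_j}(\bar e)$. If $M$ is a canonical model of $T$ and $\Th(M)$ lies in none of these sets, then $M$ omits every $\Sigma_j$, since each tuple is within $\delta_j$ of a tuple of constants.

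Each $N_{j,\bar e}$ is nowhere dense. Otherwise it contains a nonempty set $[\chi(\bar c)>0]$, where $\bar c$ is a list of distinct constants that includes those of $\bar e$. Let $\bar y$ be variables corresponding to $\bar c$, and let $\bar y'$ be the list that corresponds to $\bar e$. Apply $(*)$ to $\chi(\bar y)\land\neg\sigma(\bar y')$, for $\sigma\in\Sigma_j^{\delta_j}$. It shows that, in models of $T$, the condition $\chi(\bar y)>0$ implies that $\bar y'$ realizes $\Sigma_j^{\delta_j}$. Then the open condition
\[
\exists\bar y\,\big(\chi(\bar y)>0\text{ and }d(\bar x,\bar y')<\delta_j\big)
\]
gives a formula that supports $\Sigma_j^{2\delta_j}$, a contradiction. This proves (1).

For (2), enumerate the sets $N_{j,\bar e}$ as $N_0,N_1,\dots$ and fix a complete compatible metric on $X_T$. Before round $n$, player II has a nonempty set $U_n=[\chi_n(\bar c_n)>0]$ on which all conditions played so far hold, and her last move was $\exists\bar x\,\chi_n$. She starts with $U_0=X_T$. If I now plays $\theta$, then $U_n\cap[\theta>0]$ is nonempty by $(*)$. She chooses a nonempty set $U_{n+1}=[\chi_{n+1}(\bar c_{n+1})>0]$ of diameter at most $2^{-n}$ whose closure is contained in $(U_n\cap[\theta>0])\setminus N_n$, and plays $\exists\bar x\,\chi_{n+1}$. This move is legal, and the point of $\bigcap_nU_n$ is the theory of a model that witnesses her win.
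\end{proof}

\begin{proof}[Proof of Theorem~1]
Let $F$ be a fragment of $\Lw$ that is closed under subformulas. Every extension of $F$ by constants and letters is again such a fragment. By Lemma~\ref{L:TV} and Propositions~\ref{P:Polish} and~\ref{P:sufficient}, it omits types strategically.
\end{proof}

\section{The Main Theorem}\label{S:main}

We prove Theorem~2 in the following form.

\begin{theorem}[Main Theorem]\label{T:main}
Let $F\subseteq\LL(S)$ be a fragment. Suppose that $F$ has the Game Omitting Types Property, or that $F$ has the Omitting Types Property and $\LL$ is Baire measurable. Then every sentence of $F$ is equivalent to a sentence of $\Lw(S)$.
\end{theorem}

We fix such a fragment, and write $X$ and $Z$ for $X_F$ and $Z_F$. Under either hypothesis $F$ has the Omitting Types Property. We first derive a category property of $X$. We then show that this property makes truth a Borel function of the diagram, and finally translate Borel sets into sentences.

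\subsection{Obtaining category from the Omitting Types Property}
For $n\ge2$ let
\[
\Delta_n(x)=\{\,d(x,c)\ge1/n\mid c\in C\,\}.
\]
A structure that omits every $\Delta_n$ is canonical.

\begin{lemma}\label{L:witness}
Let $\mathcal K$ be a nonempty class of $(S\cup C\cup P)$-structures, in each of which $\exists x\,\chi(x)$ has the value $\sup_{c\in C}\chi(c)$ for all $\chi(x)\in F[C,P]$. Let $T$ be the set of sentences of $F[C,P]$ that all members of $\mathcal K$ satisfy.
\begin{enumerate}
\item If a sentence of $F[C,P]$ has positive value in some model of $T$, then it has positive value in some member of $\mathcal K$.
\item No $\Delta_n$ is principal over $T$ in the fragment $F[C,P]$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a sentence has value $0$ throughout $\mathcal K$, its negation is in $T$. This gives (1).

For (2), take $\delta<1/n$, and suppose that $\chi(x)>0$ holds of an element of a model of $T$. By (1) and the hypothesis on $\mathcal K$, there is $c\in C$ such that $\chi(c)>0$ in some member of $\mathcal K$. But $c$ does not realize $\Delta_n^\delta$, because
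\[
\exists y\,\big(d(c,y)\le\delta\land d(y,c)\ge1/n\big)
\]
has value at most $1-\frac12(\frac1n-\delta)$. So $\chi$ does not support $\Delta_n^\delta$.
\end{proof}

\begin{lemma}\label{L:LS}
For every $S$-structure $M$ and every $S$-sentence $\psi$ of $\Lw$, there is a separable structure $N$ in which $\psi$ and all sentences of $F$ have the same values as in $M$.
\end{lemma}

\begin{proof}
Let $G\ni\psi$ be a fragment of $\Lw$ that is closed under subformulas. Choose a countable set $A\subseteq M$ that is witnessing for $F\cup G$, and interpret $C$ by an enumeration of $A$. Let $N$ be the closure of $A$. By Lemma~\ref{L:TV}, $\psi^N=\psi^M$.

Apply Lemma~\ref{L:witness} with $\mathcal K=\{M\}$ and $P=\emptyset$. Since $F[C]$ omits types, the resulting theory $T$ has a canonical model $N'$. By part (1) of that lemma, $\Th(N')=\Th(M)$. So $N'$ and $N$ are canonical structures with the same diagram, and hence they are isomorphic.
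\end{proof}

\begin{definition}
A subset $X'$ of a compact metrizable space $Z'$ is \emph{category-complete} if the following holds. Whenever $K\subseteq2^\omega$ is closed, $g\colon K\to Z'$ is continuous, and $g^{-1}(X')$ is dense in $K$, the set $g^{-1}(X')$ is comeager in $K$.
\end{definition}

\begin{proposition}\label{P:category}
$X$ is category-complete in $Z$.
\end{proposition}

\begin{proof}
Let $K\subseteq2^\omega$ be closed and nonempty, let $g\colon K\to Z$ be continuous, and suppose that $D=g^{-1}(X)$ is dense in $K$. Take new letters $P=\{p_0,p_1,\dots\}$. For $u\in D$, let $N_u$ be the canonical structure with theory $g(u)$, expanded by giving $p_i$ the value $u(i)$. By continuity of formulas, Lemma~\ref{L:witness} applies to $\mathcal K=\{N_u\mid u\in D\}$. Let $T$ be the theory defined there. For a sentence $\chi$ of $F[C,P]$ put
\[
O(\chi)=\{\,u\in D\mid\chi^{N_u}>0\,\}.
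\]
We need two facts.
\begin{enumerate}
\item[(a)] $O(\chi)$ is open in $D$. It is nonempty if and only if $\chi>0$ holds in some model of $T$.
\item[(b)] If $N$ is a canonical model of $T$, then $u=(p_i^N)_{i<\omega}$ belongs to $D$.
\end{enumerate}
Fact (a) follows from Remark~\ref{R:normal}, the continuity of $g$, and Lemma~\ref{L:witness}(1). For (b), let $z\in X$ be the theory of the $(S\cup C)$-reduct of $N$. Each basic neighborhood of $(u,z)$ in $2^\omega\times Z$ is described by an open condition of $F[C,P]$ that holds in $N$. By (a), the neighborhood contains $(v,g(v))$ for some $v\in D$. The graph of $g$ is closed, so $u\in K$ and $g(u)=z$. Thus $u\in D$.

For $s\in2^{<\omega}$, let $[s]$ be the set of extensions of $s$ in $2^\omega$. Let $\pi_s$ be the conjunction of letters and negated letters which says that $(p_i)_i\in[s]$.

\smallskip
\emph{Case 1: $F$ has the Game Omitting Types Property.} By Lemma~\ref{L:witness}(2), player II has a winning strategy $\tau$ in the omitting types game for $T$ and the types $\Delta_n$, played in $F[C,P]$.

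Recall the Banach-Mazur game on $K$. Two players alternately choose the terms of a decreasing sequence of nonempty open sets. If the second player has a strategy that forces the intersection to be contained in $D$, then $D$ is comeager~\cite[8.33]{Kec95}. We describe such a strategy.

When her opponent plays $W_n$, she chooses $s_n$ of length at least $n$ with $\emptyset\ne[s_n]\cap K\subseteq W_n$. She enters $\theta_{2n}=\pi_{s_n}$ as the move of player I in the omitting types game, and $\tau$ answers with $\theta_{2n+1}$. By (a), the set $O(\theta_0\land\dots\land\theta_{2n+1})$ is a nonempty open subset of $D$, and it is contained in $[s_n]$. She replies with an open set $W_n'\subseteq[s_n]\cap K$ whose intersection with $D$ is this set. The next move $\pi_{s_{n+1}}$ is then legal, because $[s_{n+1}]\cap K$ is contained in $W_n'$ and meets $D$.

Since $\tau$ is winning, some canonical model of $T$ satisfies every $\pi_{s_n}$. Its sequence of letters is the only point of $\bigcap_n[s_n]$, and this point lies in $D$ by (b). So $D$ is comeager.

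\smallskip
\emph{Case 2: $\LL$ is Baire measurable.} We first show that $D$ is not meager in $K$. Let $H_j\subseteq K$ $(j<\omega)$ be closed and nowhere dense, and consider the types without variables
\[
\Gamma_j=\{\,\neg\pi_s\mid[s]\cap H_j=\emptyset\,\}.
\]
A structure satisfies $\Gamma_j$ if and only if its sequence of letters lies in $H_j$. As $D$ is dense, no nonempty set $O(\chi)$ is contained in $H_j$. By (a), $\Gamma_j$ is not principal over $T$. Hence some model of $T$ omits all the $\Gamma_j$ and all the $\Delta_n$. By (b), its sequence of letters lies in $D\setminus\bigcup_jH_j$.

The same argument applies to each nonempty clopen subset of $K$, so $D$ is nonmeager in every nonempty open set. Now put $f=\rho\circ g$. Then $u\in D$ if and only if $f(u)\in Y_0$ and
\[
g(u)(\sigma)>r\iff\sigma^{M_{f(u)}}>r
\]
for all sentences $\sigma\in F[C]$ and all rationals $r$. So $D$ has the Baire property, and therefore it is comeager.
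\end{proof}

\subsection{A separation theorem}
The next proposition is the central step. It extends the form of Lusin's separation theorem in which $X'$ is assumed to be Polish.

\begin{proposition}\label{P:separation}
Let $X'$ be category-complete in a nonempty compact metrizable space $Z'$. Let $\rho'$ be a continuous map from $Z'$ into a metrizable space $Y'$, and suppose that $\rho'$ is one-to-one on $X'$. Then, for any disjoint closed sets $A,B\subseteq Z'$, some Borel subset of $Y'$ contains $\rho'(A\cap X')$ and is disjoint from $\rho'(B\cap X')$.
\end{proposition}

\begin{proof}
Fix a continuous surjection $h\colon2^\omega\to Z'$, and put $Q=h^{-1}(X')$ and $f=\rho'\circ h$. For $U,W\subseteq2^\omega$, write $U\perp W$ if some Borel set contains $f(U\cap Q)$ and is disjoint from $f(W\cap Q)$. This relation is symmetric and passes to subsets. If $U_n\perp W$ for all $n<\omega$, then $\bigcup_nU_n\perp W$.

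Let $K$ be the set of all $(u,w)\in2^\omega\times2^\omega$ such that $U\not\perp W$ for all clopen sets $U\ni u$ and $W\ni w$. Then $K$ is closed and symmetric. Moreover,
\begin{equation}\label{E:same}
(u,w)\in K\quad\Rightarrow\quad f(u)=f(w),
\end{equation}
since distinct points of $Y'$ have disjoint open neighborhoods.

\begin{claim}
If $W$ is closed and $U\not\perp W$, then $K$ meets $(U\cap Q)\times W$.
\end{claim}

Suppose not, and fix $u\in U\cap Q$. For each $w\in W$ there are clopen sets $U_w\ni u$ and $W_w\ni w$ with $U_w\perp W_w$. Finitely many of the $W_w$ cover $W$. The intersection of the corresponding $U_w$ is a clopen set $U'\ni u$ with $U'\perp W$. There are only countably many clopen sets, so countably many such sets $U'$ cover $U\cap Q$. Hence $U\perp W$, a contradiction. This proves the claim.

Apply the claim to the clopen neighborhoods $U\times W$ of the points of $K$. It shows that
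\[
D_1=\{\,(u,w)\in K\mid h(u)\in X'\,\}
\]
is dense in $K$. This set is the preimage of $X'$ under the continuous map $(u,w)\mapsto h(u)$, so it is comeager in $K$. By symmetry, $D_2=\{(u,w)\in K\mid h(w)\in X'\}$ is comeager as well. Thus $D_1\cap D_2$ is dense in $K$.

If $(u,w)\in D_1\cap D_2$, then $h(u)$ and $h(w)$ are points of $X'$ with the same image under $\rho'$, by~\eqref{E:same}. So they are equal. By continuity, $h(u)=h(w)$ for all $(u,w)\in K$. Therefore $K$ is disjoint from $h^{-1}(A)\times h^{-1}(B)$, and the claim gives $h^{-1}(A)\perp h^{-1}(B)$. Since $h$ is onto, this is the required conclusion.
\end{proof}

\begin{remark}\label{R:nonBorel}
A category-complete set need not be Borel. Let $A\subseteq2^\omega$ contain exactly one code of each countably infinite ordinal. By the boundedness theorem for analytic sets of well-orders, $A$ is not Borel. Let $g\colon K\to2^\omega$ be continuous, with $g^{-1}(2^\omega\setminus A)$ dense. The preimage of the set of all codes of well-orders is the union of a Borel set and a meager set. By boundedness again, $g^{-1}(A)$ is covered by a meager set and countably many fibers $g^{-1}(a)$ with $a\in A$. These fibers are nowhere dense, so $2^\omega\setminus A$ is category-complete.
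\end{remark}

\subsection{From Borel sets to sentences}
The next lemma is Vaught's form~\cite{Vau74} of the theorem of Lopez-Escobar. Metric versions are due to Coskey and Lupini~\cite{CL16} and to Ben Yaacov, Doucha, Nies and Tsankov~\cite{BDNT17}. We include a short proof along the same lines that covers both frameworks.

For a separable $S$-structure $M$ and $a\in M^\omega$, let $(M,a)$ be the expansion in which $c_i$ names $a_i$. For $E\subseteq Y$ put
\[
E_M=\{\,a\in M^\omega\mid\diag(M,a)\in E\,\}.
\]
The space $M^\omega$ is Polish and the map $a\mapsto\diag(M,a)$ is continuous.

\begin{lemma}\label{L:LE}
For every Borel set $E\subseteq Y$ there is an $S$-sentence $\psi_E$ of $\Lw$ such that, for every separable $M$, the value $\psi_E^M$ is $0$ if $E_M$ is meager and $1$ otherwise.
\end{lemma}

\begin{proof}
We use the convention $\inf\emptyset=1$. For a formula $\chi(y_0,\dots,y_{l-1})$ of $\Lw$ and $k\le l$, let
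\[
\mathrm D_k\chi\,(x_0,\dots,x_{k-1})=\bigwedge_{n\ge1}\forall\bar y\,\big(d(\bar x,\bar y\res k)\oplus\neg(n\chi(\bar y))\big),
\]
where $n\chi$ is the $n$-fold truncated sum. Each conjunct is $1$-Lipschitz in $\bar x$, so this is a $1$-Lipschitz formula of $\Lw$. Its value at $\bar b$ is $\inf\{d(\bar b,\bar e\res k)\mid\chi(\bar e)>0\}$.

By induction on $E$ we find $1$-Lipschitz formulas $\delta_{E,k}(x_0,\dots,x_{k-1})$, for $k<\omega$, with the following property. If $M$ is separable and $O\subseteq M^\omega$ is an open set that differs from $E_M$ by a meager set, then
\[
\delta_{E,k}^M(\bar b)=\inf\{\,d(\bar b,a\res k)\mid a\in O\,\}.
\]
Such a set $O$ exists, and the right-hand side depends only on its closure, which is determined by $E_M$.

If $E$ is a basic open set, then $E_M=\{a\mid\chi^M(a\res l)>0\}$ for a quantifier-free formula $\chi$ that does not depend on $M$. We may assume $l\ge k$, and we take $\delta_{E,k}=\mathrm D_k\chi$.

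If $E=\bigcup_nE_n$, we take $\delta_{E,k}=\bigwedge_n\delta_{E_n,k}$.

Finally, let $O$ correspond to $E$. Then $M^\omega\setminus\overline O$ corresponds to $Y\setminus E$. A point $a$ lies outside $\overline O$ if and only if $\delta_{E,l}^M(a\res l)>0$ for some $l\ge k$. So we take
\[
\delta_{Y\setminus E,k}=\bigwedge_{l\ge k}\mathrm D_k\,\delta_{E,l}.
\]

The sentence $\psi_E=\neg\delta_{E,0}$ is as required.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By~\eqref{E:injective} and Proposition~\ref{P:category}, we may apply Proposition~\ref{P:separation} to $X$, $Z$ and $\rho$. For each sentence $\sigma\in F[C]$ and rationals $0\le r<s\le1$, we obtain a Borel set $E^\sigma_{r,s}\subseteq Y$ such that, for all $y\in Y_0$,
\begin{equation}\label{E:sep}
\sigma^{M_y}\ge s\ \Rightarrow\ y\in E^\sigma_{r,s}\qquad\text{and}\qquad\sigma^{M_y}\le r\ \Rightarrow\ y\notin E^\sigma_{r,s}.
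\end{equation}

Let $\phi$ be a sentence of $F$, and let $\psi_{r,s}$ be the sentence that Lemma~\ref{L:LE} assigns to $E^\phi_{r,s}$. Let $M$ be a separable $S$-structure. For comeager many $a\in M^\omega$ the expansion $(M,a)$ is canonical, and $\phi$ has the value $\phi^M$ in every expansion. By~\eqref{E:sep}, $\psi_{r,s}^M=1$ if $\phi^M\ge s$, and $\psi_{r,s}^M=0$ if $\phi^M\le r$.

In the classical framework let $\psi=\psi_{0,1}$, and in the metric framework let
\[
\psi=\bigvee_{r<s}(r\land\psi_{r,s}).
\]
In both cases $\psi^M=\phi^M$ for every separable $M$. By Lemma~\ref{L:LS}, the equality holds for every $M$.
\end{proof}

Omitting types theorems are commonly proved by showing that a space of theories is complete in some sense. The proof above shows that, under our hypotheses, this method is always available.

\begin{corollary}
Under either hypothesis of Theorem~\ref{T:main}, the space $X_F$ is Polish.
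\end{corollary}

\begin{proof}
By~\eqref{E:sep}, for $y\in Y_0$ and rational $r\in[0,1)$, we have $\sigma^{M_y}>r$ if and only if $y\in E^\sigma_{r,s}$ for some rational $s\in(r,1]$. So each sentence of $F[C]$ is a Borel function of the diagram. As $Y_0$ is Borel, so is $X$. By Hurewicz's theorem~\cite[21.18]{Kec95}, a Borel subset of $Z$ that is not $G_\delta$ meets some Cantor set in a countable dense subset. For $X$ this contradicts Proposition~\ref{P:category}.
\end{proof}

\begin{remark}
A logic is Baire measurable whenever the sets~\eqref{E:level} belong to the $\sigma$-algebra generated by the analytic sets. Under projective determinacy it is enough that they be projective. Shelah~\cite{She84} proved that, if ZFC is consistent, then so is ZFC with the statement that all sets of reals definable from reals and ordinals have the Baire property. In such a model it is enough that the sets~\eqref{E:level} be definable in this sense.

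Our proof of the measurable case of Theorem~\ref{T:main} uses no more choice than DC. So the theory ZF $+$ DC $+$ ``every set of reals has the Baire property'', whose consistency is also proved in~\cite{She84}, implies that every sentence of every logic with the Omitting Types Property is equivalent to a sentence of $\Lw$.
\end{remark}

\section{A Non-measurable Logic}\label{S:example}

We now prove Theorem~3, working in the classical framework. As in~\cite{Har80,GH80}, we add a propositional connective. For $B\subseteq2^\omega$, let $\Lw(B)$ be obtained by adding the following formation rule to those of $\Lw$. If $\phi_0,\phi_1,\dots$ have their free variables in a common finite list, then $B(\phi_0,\phi_1,\dots)$ is a formula. It is true exactly when the sequence of truth values of the $\phi_n$ belongs to $B$. We choose $B$ by a refinement of the construction of a Bernstein set.

\begin{lemma}\label{L:B}
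There is a non-Borel set $B\subseteq2^\omega$ with the following property. Let $K\subseteq2^\omega$ be a nonempty $G_\delta$ set, and let $g_i\colon K\to2^\omega$ and $e_i\colon K\to2$ $(i<\omega)$ be continuous. If
\[
D=\{\,z\in K\mid\text{for all $i$, }g_i(z)\in B\iff e_i(z)=1\,\}
\]
is dense in $K$, then $D$ is not meager in $K$.
\end{lemma}

\begin{proof}
Given $K$, $(g_i)$ and $(e_i)$, call $z\in K$ \emph{coherent} if $g_i(z)=g_j(z)$ implies $e_i(z)=e_j(z)$ for all $i,j$. The coherent points form a $G_\delta$ set. Let $O_i$ be the open set of points that have a neighborhood on which $g_i$ is constant.

A \emph{task} is a tuple $(K,(g_i),(e_i),H)$ in which $K$ has no isolated points and $H$ is a dense $G_\delta$ subset of $K$ consisting of coherent points. Enumerate the tasks in order type $2^{\aleph_0}$. We build a partial function $b$ from $2^\omega$ to $2$, adding countably many values at each stage.

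Consider the current task. The sets
\[
R_i=\{\,(z,z')\in K^2\mid z\notin O_i\text{ and }g_i(z)=g_i(z')\,\}
\]
are closed. They are nowhere dense, because $g_i$ would be constant on the first side of any nonempty open rectangle contained in $R_i$. By Mycielski's theorem~\cite[19.1]{Kec95}, there is a Cantor set $Q\subseteq H$ such that no pair of distinct points of $Q$ lies in any $R_i$. Thus each $g_i$ is one-to-one on $Q\setminus O_i$.

So far $b$ has fewer than $2^{\aleph_0}$ points in its domain. Hence there is $z\in Q$ such that $g_i(z)\notin\dom b$ whenever $z\notin O_i$. For these $i$ we set $b(g_i(z))=e_i(z)$. This is well defined because $z$ is coherent.

At the end let $B=b^{-1}(1)$. Consider the tasks in which $K=H$ is a Cantor set, every $g_i$ is the inclusion, and all the $e_i$ are the same constant. They show that both $B$ and its complement meet every Cantor set. So $B$ is not Borel.

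Now let $K$, $(g_i)$ and $(e_i)$ be given, with $D$ dense. If $K$ has an isolated point, that point lies in $D$ and we are done. Otherwise let $H'$ be a dense $G_\delta$ subset of $K$. All points of $D$ are coherent, so the coherent points of $H'$ form a dense $G_\delta$ set $H$. Let $z\in H$ be the point chosen for the task $(K,(g_i),(e_i),H)$.

If $z\notin O_i$, then $g_i(z)\in B\iff e_i(z)=1$ by construction. If $z\in O_i$, then $g_i$ and $e_i$ are both constant on a neighborhood of $z$. This neighborhood contains a point of $D$, so the same equivalence holds. Thus $z\in D\cap H'$.
\end{proof}

\begin{proof}[Proof of Theorem~3]
Let $B$ be as in Lemma~\ref{L:B}. For letters $p_0,p_1,\dots$, the sentence $B(p_0,p_1,\dots)$ is not equivalent to a sentence of $\Lw$. Otherwise, by evaluating that sentence in one-element structures, we would find that $B$ is Borel.

Every sentence of $\Lw(B)$ lies in a fragment that is closed under subformulas, and the extensions of such a fragment by constants and letters are again closed under subformulas. So it suffices to show that every such fragment $F$ omits types. The proof of Lemma~\ref{L:TV} applies to $F$, so $F$ has the L\"owenheim-Skolem property.

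Identify $Z_F$ with $2^\omega$, and let $\widetilde X$ be the $G_\delta$ set defined by requirements (1)--(4) in the proof of Proposition~\ref{P:Polish}. We may assume that the new connective occurs in $F$. Enumerate the sentences of $F[C]$ that begin with it as $\beta_i=B(\phi^i_0,\phi^i_1,\dots)$, and define continuous maps on $\widetilde X$ by
\[
g_i(z)=(z(\phi^i_n))_{n<\omega},\qquad e_i(z)=z(\beta_i).
\]
The induction in Proposition~\ref{P:Polish} now gives
\[
X_F=\{\,z\in\widetilde X\mid\text{for all $i$, }g_i(z)\in B\iff e_i(z)=1\,\}.
\]
Let $D$ be a nonempty closed subspace of $X_F$, and let $K$ be its closure in $\widetilde X$. Then $D=K\cap X_F$ is dense in $K$. By Lemma~\ref{L:B} it is not meager in $K$, and hence it is not meager in itself. By Proposition~\ref{P:sufficient}(1), $F$ omits types.
\end{proof}

By Theorem~2, the logic $\Lw(B)$ does not have the Game Omitting Types Property and is not Baire measurable.

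\end{document}
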